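\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Maximal operators on rearrangement-invariant spaces]{Maximal operators on rearrangement-invariant spaces in non-doubling setting}
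\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all possible mapping properties of the centered Hardy--Littlewood maximal operator $\MM$ between rearrangement-invariant Banach spaces over non-atomic metric probability spaces. They are exactly those of the maximal operators of positive approximate identities, with operator norms agreeing up to an absolute constant. All of them occur on closed subsets of the real line, with a metric arbitrarily close to the Euclidean one. As an application, for $1<p<\infty$ and $1\le q<r\le\infty$ we show that $L^{p,r}$ can be the smallest rearrangement-invariant target of $\MM$ on $L^{p,q}$ if and only if $q\le p$, and that $L^{p,q}$ can be the largest rearrangement-invariant domain for the target $L^{p,r}$ if and only if $q\le p\le r$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Many questions about convergence of averages come down to the boundedness of a maximal operator between two function spaces. For the centered Hardy--Littlewood operator $\MM$ in the Euclidean setting, and for rearrangement-invariant (r.i.)\ spaces, there is a complete answer. The decreasing rearrangement of $\MM f$ is comparable to the Hardy average of the decreasing rearrangement of $f$, so $\MM$ has the same r.i.\ estimates as the Hardy operator. The optimal domains and targets are known as well (see \cite{BS,EMMP}).

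Without the doubling condition this picture breaks down, and one may ask which behaviors can occur. Examples of unusual behavior were given by Aldaz \cite{Al}, H.-Q.~Li \cite{Li} and Stempak \cite{St}. Developing Stempak's construction, Kosz \cite{Ko1,Ko2} determined the possible ranges of $p$ for the strong, weak and restricted weak type $(p,p)$ inequalities.

Lorentz spaces were the next step. The main theorem of \cite{Ko3} says that, for $p\in(1,\infty)$ and $1\le q\le r_0\le\infty$, the set of $r\ge q$ for which $\MM$ maps $L^{p,q}$ to $L^{p,r}$ can be made equal to $[r_0,\infty]$ or to $(r_0,\infty]$. In the sequel \cite{Ko4}, Kosz fixed only $p$ and found all possible boundaries of the set of pairs $(1/q,1/r)$ for which this holds (see also \cite{Ko5}). These results concern one scale of spaces. They do not describe the possible behavior on Orlicz or other r.i.\ spaces, and they do not tell whether a threshold space $L^{p,r_0}$ can be the best of all r.i.\ targets.

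In this article we treat all pairs of r.i.\ Banach spaces at once. We show that, in the absence of atoms, Hardy--Littlewood operators are exactly as general as the maximal operators of arbitrary positive approximate identities. Thus the requirement that the averages be taken over the balls of a metric imposes no restriction, even if the metric is nearly the Euclidean metric of the line. The requirement that the averages concentrate at a point does impose restrictions. We use this description to decide exactly when the threshold in \cite{Ko3} can be made optimal among all r.i.\ spaces. The answer depends on the position of $q$ and $r$ relative to $p$, which plays no role in \cite{Ko3,Ko4}.

Several ingredients have predecessors. Prescribing balls through the choice of distances is the idea behind the test spaces of \cite{St,Ko3}. Le Donne and Rigot \cite[Theorem 1.6]{LR} showed that a bi-Lipschitz change of metric can destroy the Besicovitch covering property. Comparing an average over a sparse random set with its mean in $L^2$ is familiar from Bourgain's work \cite{Bo}. Lemma~\ref{Hardy} adapts the simulation of martingales by widely separated digits that Madrid \cite{Ma} used on the line. The superposition of many bad functions in Section~\ref{S6.2} is in the spirit of Stein \cite{Ste}.

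Section~\ref{S2} fixes the notation and Section~\ref{S3} states the two main theorems. In Section~\ref{S4} we build spaces with prescribed balls, and in Section~\ref{S5} we imitate integral kernels by such balls. Section~\ref{S6} contains examples and obstructions for approximate identities on Lorentz spaces. The theorems are proved in Section~\ref{S7}.

\section{Preliminaries}\label{S2}

By a \emph{space} $\XX=(X,\rho,\mu)$ we mean a metric space with a Borel probability measure for which every open ball $B(x,s)$ has positive measure. In particular, $X$ is separable. We do not assume that $\rho$ is bounded; this can be arranged by passing to $\rho/(1+\rho)$, which does not change the maximal operator. Writing $\av{f}{A}$ for the average of $f$ over $A$, we put
\[
\MM_\XX f(x):=\sup_{s>0}\av{|f|}{B(x,s)}.
\]
All maximal operators below depend only on $|f|$, so we apply them to functions $f\ge0$.

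For a function on a finite measure space, the distribution function $d_f$ and the decreasing rearrangement $f^*$ are taken with respect to the normalized measure. The \emph{Hardy operator} is $\PP f(t)=f^{**}(t):=t^{-1}\int_0^tf^*$. An \emph{r.i.\ space} is a rearrangement-invariant Banach function space $E$ on $(0,1)$ in the sense of \cite{BS}; in particular it has the Fatou property. We set $\|f\|_E:=\|f^*\|_E$. The following facts can be found in \cite{BS}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $f^{**}\le g^{**}$, then $\|f\|_E\le\|g\|_E$ and $\int|fh|\le\int g^*h^*$ for all $h$. A sublinear contraction $S$ on both $L^1$ and $L^\infty$ satisfies $(Sf)^{**}\le f^{**}$.
\item\label{F2} If $d_f\le a\,d_g$ with $a\ge1$, then $\|f\|_E\le a\|g\|_E$.
\item\label{F3} The usual non-centered maximal operator $\HH$ on a bounded interval satisfies $(\HH f)^*\le Cf^{**}$.
\end{enumerate}

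For an operator $S$, let $\cc(E,F,S)\in[0,\infty]$ be the best constant in $\|Sf\|_F\le\cc\,\|f\|_E$. We abbreviate $\cc(E,F,\XX):=\cc(E,F,\MM_\XX)$. Suppose that $S\colon E\to F$ is bounded. We call $F$ the \emph{optimal range} of $S$ on $E$ if $F$ is contained in every r.i.\ space into which $S$ maps $E$ boundedly. We call $E$ the \emph{optimal domain} of $S$ for $F$ if $E$ contains every r.i.\ space that $S$ maps boundedly into $F$.

For $p\in(1,\infty)$ and $q\in[1,\infty]$ let $\|f\|_{p,q}:=\|t^{1/p}f^*(t)\|_{L^q(dt/t)}$. Up to equivalence of norms, $L^{p,q}$ is an r.i.\ space with associate space $L^{p',q'}$, and $\PP$ is bounded on it. Moreover, $\|f\|_{p,q}^p$ is a constant multiple of $\NNN_q(d_f)$, where
\[
\NNN_q(d):=\|\lambda^pd(\lambda)\|_{L^{q/p}(d\lambda/\lambda)}.
\]
By Minkowski's inequality, $\NNN_q$ is subadditive for $q\ge p$ and superadditive for $q\le p$. We need three more elementary facts.
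\begin{enumerate}[label=(F\arabic*),resume]
\item\label{F4} If $s\le\min\{p,q\}$, then $\|\sup_i|g_i|\|_{p,q}^s\le\sum_i\|g_i\|_{p,q}^s$. If $p\le q<\infty$ and the $g_i$ have disjoint supports, then $\sum_i\|g_i\|_{p,q}^q\le\|\sum_ig_i\|_{p,q}^q$.
\item\label{F5} If $t_{k+1}\le t_k/2\le 1/2$ and $b_k\ge0$, then $\|\sum_kb_kt_k^{-1/p}\chi_{(0,t_k)}\|_{p,q}$ is comparable to $\|b\|_{\ell^q}$. By \ref{F1}, the upper bound remains true with any sets of measure at most $t_k$ in place of $(0,t_k)$.
\item\label{F6} If $t_0=1$ and $t_{k+1}\le t_k/2$, then each $f\ge0$ on $[0,1)$ is a sum of disjointly supported \emph{slices} $f_k$, equimeasurable with $f^*\chi_{[t_{k+1},t_k)}$. For $q<\infty$ we have $\sum_k\|f_k\|_{p,q}^q\le C\|f\|_{p,q}^q$, because $f_k^*\le f^*(t_{k+1})\chi_{(0,t_{k+1})}+f^*\chi_{[t_{k+1},t_k)}$.
\end{enumerate}

Lebesgue measure is denoted by $|\cdot|$. Let $\DD_k$ be the family of intervals $[i2^{-k},(i+1)2^{-k})$, let $Q_k(x)$ be its member containing $x$, and let $\EE_k$ be the corresponding conditional expectation. A \emph{dyadic set} is a finite union of dyadic intervals, and a \emph{step function} is a finite linear combination of their indicators. The letter $C$ denotes an absolute constant, except in statements about Lorentz spaces, where it may depend on the exponents and on the fixed data.

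\section{Main results}\label{S3}

An \emph{approximate identity} is a sequence of measurable kernels $K_n\colon[0,1)^2\to[0,\infty)$ such that
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} each $K_n$ is bounded and $\int_0^1K_n(x,y)\,dy=1$ for almost every $x$,
\item\label{A2} $\lim_{n\to\infty}\esssup_{|y-x|>\delta}K_n(x,y)=0$ for almost every $x$ and every $\delta>0$.
\end{enumerate}
No regularity, symmetry or rate of convergence is required. We write $T_nf(x):=\int K_n(x,y)f(y)\,dy$ and $\TT f:=\sup_nT_n|f|$.

\begin{theorem}\label{T1}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item For every approximate identity and every $\varepsilon>0$ there is a non-atomic space $\XX=(X,\rho,\mu)$, with $X$ a closed subset of $\RR$ and
\begin{equation}\label{lip}
|x-y|\le\rho(x,y)\le(1+\varepsilon)|x-y|,
\end{equation}
such that for all r.i.\ spaces $E$ and $F$
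\begin{equation}\label{equiv}
C^{-1}\cc(E,F,\TT)\le\cc(E,F,\XX)\le C\,\cc(E,F,\TT).
\end{equation}
\item Conversely, for every non-atomic space $\XX$ there is an approximate identity such that \eqref{equiv} holds for all $E$ and $F$. If $\XX$ has atoms, the same is true with $\cc(E,F,\XX)+\cc(E,F,\PP)$ as the middle term.
\end{enumerate}
\end{theorem}

The second theorem concerns the optimal versions of the two theorems of \cite{Ko3}. We leave out the case $q=r$, in which Lebesgue measure on $[0,1]$ has both properties below.

\begin{theorem}\label{T2}
Let $p\in(1,\infty)$ and $1\le q<r\le\infty$.
\begin{enumerate}[label=\rm(\alph*)]
\item There is a space $\XX$ for which $L^{p,r}$ is the optimal range of $\MM_\XX$ on $L^{p,q}$ if and only if $q\le p$.
\item There is a space $\XX$ for which $L^{p,q}$ is the optimal domain of $\MM_\XX$ for $L^{p,r}$ if and only if $q\le p\le r$.
\end{enumerate}
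The examples can be chosen as in Theorem~\ref{T1}{\rm(a)}, and for $q\le p\le r$ a single space has both properties.
\end{theorem}

Three remarks describe the scope of these statements.

\begin{remark}
Every space, with or without atoms, has a non-atomic counterpart satisfying \eqref{lip} with the same estimates for all pairs $(E,F)$ on which $\PP$ is bounded. One cannot take $\varepsilon=0$.
\end{remark}

The first claim follows by applying (b) and then (a). It covers all the examples in \cite{Ko3,Ko4} with $p>1$. For the Euclidean metric, $\MM$ is of weak type $(1,1)$ for every measure, and hence $(\MM f)^*\le Cf^{**}$.

\begin{remark}\label{R2}
Theorem~\ref{T1}{\rm(a)} is false without \ref{A2}.
\end{remark}

Indeed, by duality there is a sequence of step functions $\phi_n\ge0$ with $\int\phi_n\le1$ and
\begin{equation}\label{phi}
C^{-1}\|f\|_{p,q}\le\sup_n\int f\phi_n\le\|f\|_{p,q},\qquad f\ge0.
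\end{equation}
For $K_n(x,y)=\phi_n(y)+1-\int\phi_n$, the function $\TT f$ is a constant comparable to $\|f\|_{p,q}$. So $L^{p,q}$ is the optimal domain of $\TT$ for $L^{p,r}$. If $p<q<r$, Theorem~\ref{T2}(b) shows that no $\MM_\XX$ has this property.

\begin{remark}\label{R3}
Let $1\le q\le p$ and let $F$ be any r.i.\ space such that
\begin{equation}\label{condF}
\big\|\sup_i|g_i|\big\|_F\le C\Big(\sum_i\|g_i\|_F^q\Big)^{1/q},\qquad
\|g^*(\cdot/s)\|_F\le Cs^{1/p}\|g\|_F\quad(0<s\le1),
\end{equation}
where $g^*=0$ on $[1,\infty)$. Then $F$ is the optimal range of some $\MM_\XX$ on $L^{p,q}$.
\end{remark}

This follows from Theorem~\ref{T1} and Lemma~\ref{range} below. For instance, the definition of the Luxemburg norm shows that \eqref{condF} holds for every Orlicz space $L^\Psi$ with $\Psi(t)/t^q$ non-decreasing and $\Psi(t)/t^p$ non-increasing.

We will use \ref{A2} in the following form. Let $\omega_{n,k}(x):=\esssup_{y\notin Q_k(x)}K_n(x,y)$, with $\omega_{n,0}:=0$. For each $k$ we have $\omega_{n,k}\to0$ almost everywhere as $n\to\infty$. Therefore $w_k:=\sup_n\omega_{n,k}$ is finite almost everywhere, and
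\begin{equation}\label{loc}
\TT f(x)\le\TT(f\chi_{Q_k(x)})(x)+w_k(x)\|f\|_1.
\end{equation}

\section{Space building technique}\label{S4}

We work on $[0,6)$. A \emph{tree} is a family $\II$ of intervals $[a,b)$ with dyadic rational endpoints that has the following properties.
\begin{itemize}
\item Each $I\in\II$ is divided into a left part $I^-\in\II$ and a right part $I^+\in\II$.
\item There are $\Omega_0,\Omega_1,\ldots\in\II$ with $\Omega_{i+1}^-=\Omega_i$ and $\bigcup_i\Omega_i=[0,6)$, and every member of $\II$ arises from some $\Omega_i$ by finitely many divisions.
\item Every dyadic rational in $(0,6)$ is a division point.
\end{itemize}
Lengths then tend to zero along each infinite descending chain, and each dyadic subset of a member is a finite union of members.

Suppose that to each $I\in\II$ we attach a finite, possibly empty, family $\SSS_I$ of dyadic subsets of $I^-$, totally ordered by inclusion. With $\sup\emptyset=0$, define
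\[
\AAA f(x):=\sup\big\{\av{f}{I^+\cup S}:I\in\II,\ x\in I^+,\ S\in\SSS_I\big\}.
\]

\begin{proposition}\label{P}
For every $\varepsilon>0$ there is a space $\XX$, with $X\subset\RR$ closed and $\rho$ satisfying \eqref{lip}, such that $(X,\mu)$ can be identified modulo null sets with $[0,6)$ equipped with normalized Lebesgue measure, and
\[
\AAA f\le\MM_\XX f\le\AAA f+\HH f.
\]
\end{proposition}

\begin{proof}
Take $\kappa\in(0,1/4)$ with $(1+\kappa)/(1-2\kappa)\le1+\varepsilon$. To each $I\in\II$ we assign a closed interval $\hat I\subset\RR$ of length $\ell_I$. We let $\hat\Omega_i=[0,\kappa^{-i}]$, and to $I^-$ and $I^+$ we assign the subintervals of length $\kappa\ell_I$ at the left and right ends of $\hat I$. Let $X$ consist of the intersection points of the infinite descending chains of intervals $\hat I$. This set is closed. Matching the chains identifies $X$ with $[0,6)$ outside countable sets, and defines $\mu$. From now on $I$ also stands for $X\cap\hat I$, and similarly for finite unions.

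For $y\in I^-$ let $h_I(y)$ be the number of sets in $\SSS_I$ that do not contain $y$. Choose a finite partition of $I^-$ into members $J$ of $\II$ on which $h_I$ is constant, and choose $\varepsilon_I>0$ with $\varepsilon_I\cdot\#\SSS_I<\kappa\min_J\ell_J$. Any two distinct points of $X$ can be labelled so that $y\in I^-$ and $x\in I^+$ for a unique $I$. We put
\[
\rho(x,y)=\rho(y,x):=\ell_I+\varepsilon_Ih_I(y)\in[\ell_I,(1+\kappa)\ell_I).
\]
Since $(1-2\kappa)\ell_I\le|x-y|\le\ell_I$, we get \eqref{lip}.

To check the triangle inequality, take three distinct points and the smallest $I$ containing them. Two of them, say $y$ and $y'$, lie in the same part of $I$, and $\rho(y,y')<\ell_I$ is the shortest of the three distances. The other two distances are equal unless $y,y'\in I^-$ and $h_I(y)\ne h_I(y')$. In that case they differ by less than $\min_J\ell_J$. But then $y$ and $y'$ lie in different sets $J$, so $\rho(y,y')\ge\min_J\ell_J$. Thus $\rho$ is a metric.

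Fix $x$. The ranges $[\ell_I,(1+\kappa)\ell_I)$ for the members $I\ni x$ are disjoint. If $x\in I^-$, all points of $I^+$ are equidistant from $x$. If $x\in I^+$, the points of $I^-$ enter the balls centered at $x$ in the order given by $h_I$. Hence these balls are exactly the members of $\II$ containing $x$ and the sets $I^+\cup S$ with $x\in I^+$ and $S\in\SSS_I$. They all have positive measure, and the proposition follows.
\end{proof}

\section{From kernels to balls}\label{S5}

We want to imitate a kernel by the normalized indicator of a sparse set. The resulting error is very small on $L^2$, but it may be large on $L^1$. We first show that such errors are absorbed by the Hardy operator, and then that the Hardy operator is itself dominated by every $\TT$.

\subsection{Small operators}
A linear operator $D$ on $[0,6)$ is called \emph{$\theta$-small} if for some $\Lambda>0$
\[
\|D\|_{L^\infty\to L^\infty}\le8,\qquad\|D\|_{L^1\to L^1}\le\Lambda,\qquad\|D\|_{L^2\to L^2}\le\theta e^{-\Lambda/\theta}.
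\]

\begin{lemma}\label{small}
Let $(D_\nu)$ be a countable family of $\theta_\nu$-small operators with $\sum_\nu\theta_\nu\le1$, and let $\WW f:=\sup_\nu|D_\nu f|$. Then $\|\WW f\|_F\le10\|\PP f\|_F$ for every r.i.\ space $F$.
\end{lemma}

\begin{proof}
We use the normalized measure. Fix $f\ge0$ and $t\in(0,1)$, and put
\[
\Gamma:=\int_0^t\PP f=\int_0^tf^*(s)\log(t/s)\,ds\ge\int_0^tf^*,\qquad s_\nu:=te^{-\Lambda_\nu/\theta_\nu}.
\]
Write $f=u+v_\nu+z_\nu$, where $u=f\chi_{\{f\le f^*(t)\}}$ and $z_\nu=f\chi_{\{f>f^*(s_\nu)\}}$. Then $\sup_\nu|D_\nu u|\le8f^*(t)\le8\Gamma/t$. Since $\log(t/s)\ge\Lambda_\nu/\theta_\nu$ for $s\le s_\nu$, we have
\[
\|D_\nu z_\nu\|_1\le\Lambda_\nu\int_0^{s_\nu}f^*\le\theta_\nu\Gamma.
\]
The function $v_\nu$ is bounded by $f^*(s_\nu)$ and supported in a set of measure at most $t$. Therefore
\[
\int_0^t(D_\nu v_\nu)^*\le t^{1/2}\|D_\nu v_\nu\|_2\le\theta_\nu s_\nu f^*(s_\nu)\le\theta_\nu\Gamma.
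\]
Summing over $\nu$ gives $\int_0^t(\WW f)^*\le10\Gamma$, and \ref{F1} applies.
\end{proof}

\begin{lemma}\label{Hardy}
For every approximate identity and all r.i.\ spaces $E,F$ we have $\cc(E,F,\PP)\le2\,\cc(E,F,\TT)$.
\end{lemma}

\begin{proof}
By the Fatou property it is enough to consider a non-increasing step function $f=\EE_mf\ge0$. Then $\max_{0\le i\le m}\EE_if\ge\frac12\PP f$. Let $\xi_1,\xi_2,\ldots$ be the Rademacher functions. Given $k_1<\dots<k_m$ and a function $g$ of $\xi_1,\dots,\xi_m$, let $\tilde g$ be the same function of $\xi_{k_1},\dots,\xi_{k_m}$. This substitution preserves joint distributions.

Fix $\eta>0$. We choose $n_0,k_1,n_1,\dots,k_m,n_m$ in this order. By \ref{A1} and \ref{A2}, we can choose $n_i$ so that $\|T_{n_i}w-w\|_1<\eta$ for all products $w$ of distinct functions among $\xi_{k_1},\dots,\xi_{k_i}$, including the empty product. By Parseval's identity, the sum of $\|T_{n_i}w\|_2^2$ over all Walsh functions $w$ is finite. So we can choose $k_{i+1}>k_i$ such that $\|T_{n_i}w\|_1<\eta$ whenever $w$ has a factor $\xi_k$ with $k\ge k_{i+1}$.

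Expanding $f$ in Walsh functions gives $\|T_{n_i}\tilde f-\widetilde{\EE_if}\|_1\le C_f\eta$ for $0\le i\le m$. Thus $(\max_iT_{n_i}\tilde f)^*\to(\max_i\EE_if)^*$ in $L^1$ as $\eta\to0$. Passing to a subsequence and using the Fatou property, we get $\|\max_i\EE_if\|_F\le\cc(E,F,\TT)\|f\|_E$.
\end{proof}

\subsection{Sparse sets}
The next lemma deals with finitely many one-sided kernels. Operators on a subinterval of $[0,6)$ are extended by zero.

\begin{lemma}\label{block}
Let $Q\subset[0,6)$ be an interval with dyadic rational endpoints. Let $L_1,\dots,L_m\ge0$ be bounded kernels on $Q\times Q$ with $\int L_i(x,y)\,dy\le1$ and $L_i(x,y)=0$ for $y>x$. Put $\LL f:=\max_iL_if$ and fix $\theta>0$. Then there is a finite family of $\theta_\nu$-small operators $D_\nu$, with $\sum\theta_\nu\le\theta$, such that the following holds for all sufficiently large $k$.

To each $J\in\DD_k$ contained in $Q$ one can attach a finite chain $\SSS(J)$ of dyadic subsets of $Q$, lying to the left of $J$, so that for $f\ge0$ and almost every $x\in J$
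\begin{equation}\label{blockineq}
\LL f(x)\le5\AAA_Jf+2\WW f(x),\qquad \AAA_Jf\le2\LL f(x)+5\HH f(x)+3\WW f(x).
\end{equation}
Here $\AAA_Jf:=\sup_{S\in\SSS(J)}\av{f}{J\cup S}$ and $\WW f:=\max_\nu|D_\nu f|$.
\end{lemma}

\begin{proof}
For large $l$, let $L_i'$ be obtained by averaging $L_i$ over the squares $I\times I'$ with $I,I'\in\DD_l$, and then replacing it by zero on the squares with $I=I'$. The kernels $L_i-L_i'$ are bounded independently of $l$ and tend to zero in $L^2(Q\times Q)$. The corresponding operators have norm at most $2$ on $L^\infty$. Fix $l$ so that each of them is $\theta/(2m)$-small, and include them among the $D_\nu$. On the leftmost $I\in\DD_l$ in $Q$ all $L_i'f$ vanish, and there we use empty chains.

Let $I\in\DD_l$ be any other interval in $Q$, and let $U$ be the part of $Q$ to the left of $I$. For $y\in U$ put $\psi_i(y):=L_i'(x,y)+1/|U|$, where $x\in I$. Then $1\le\int_U\psi_i\le2$. Choose positive numbers $\eta_i$ and then a power of two $R$ such that on $U$
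\[
1\ge\eta_1\psi_1\ge\eta_2\psi_2\ge\dots\ge\eta_m\psi_m\ge1/R.
\]
Let $a_i:=\lceil R\eta_i\psi_i\rceil$ and $\varphi_i:=a_i/(R\eta_i)$. Then $R\ge a_1\ge\dots\ge a_m$ and $\psi_i\le\varphi_i\le2\psi_i$.

Divide $U$ into dyadic intervals $B_1,\dots,B_n$ of a common length $\beta\le2^{-l}$. Divide each $B_b$ into $R$ equal parts, and let $\pi(y)\in\{0,\dots,R-1\}$ be the position of the part containing $y$. Divide $I$ into $R^n$ equal intervals, labelled by $\sigma\in\{0,\dots,R-1\}^n$, and let $\sigma(x)$ be the label of the one containing $x$. Define
\[
S_i(\sigma):=\bigcup_{b=1}^n\big\{y\in B_b:(\sigma_b+\pi(y))\bmod R<a_i(y)\big\}.
\]
These dyadic sets decrease with $i$, and $|S_i(\sigma)|=\eta_i\int_U\varphi_i\in[\eta_i,4\eta_i]$. Consider the operator
\[
D_{i,I}f(x):=\chi_I(x)\Big(\frac1{\eta_i}\int_{S_i(\sigma(x))}f-\int_U\varphi_if\Big).
\]
Its norm on $L^\infty$ is at most $8$. Its kernel is bounded by $1/\eta_i$, which does not depend on $\beta$.

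For $x$ uniformly distributed in $I$, the coordinates $\sigma_b(x)$ are independent and uniform. A given $y\in B_b$ belongs to $S_i(\sigma(x))$ with probability $\eta_i\varphi_i(y)$, and this event depends only on $\sigma_b(x)$. Hence $\eta_iD_{i,I}f$ is a sum of $n$ independent variables of mean zero, the $b$-th of which is bounded by $\int_{B_b}|f|$. It follows that
\[
\|D_{i,I}f\|_2^2\le\eta_i^{-2}\sum_b\Big(\int_{B_b}|f|\Big)^2\le\eta_i^{-2}\beta\|f\|_2^2.
\]
Taking $\beta$ small for each $I$, we make the operators $D_{i,I}$ small with parameters adding up to at most $\theta/2$. They complete the family $(D_\nu)$.

Let $k$ be so large that, for every $I$, we have $2^{-k}\le\min_i\eta_i$ and $\sigma(x)$ is constant on each $J\in\DD_k$ in $I$. For such $J$ let $\SSS(J)$ consist of the sets $S_i=S_i(\sigma(x))$, $x\in J$. Since $|J\cup S_i|\le5\eta_i$, we have
\[
L_i'f(x)\le\int_U\varphi_if\le5\av{f}{J\cup S_i}+\WW f(x).
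\]
Since $|S_i|\ge\eta_i$, we also have
\[
\av{f}{J\cup S_i}\le\av{f}{J}+\frac1{\eta_i}\int_{S_i}f\le\av{f}{J}+2L_i'f(x)+2\av{f}{U}+\WW f(x).
\]
Finally, $\av{f}{J}\le\HH f(x)$, $\av{f}{U}\le2\av{f}{U\cup I}\le2\HH f(x)$ and $|L_if-L_i'f|\le\WW f$. This proves \eqref{blockineq}.
\end{proof}

\section{Approximate identities on Lorentz spaces}\label{S6}

Throughout this section $p\in(1,\infty)$.

\subsection{Examples}\label{S6.1}
Let $U_j$ be operators with bounded non-negative kernels such that $U_j1\le1$ and $U_jf(x)$ depends only on the restriction of $f$ to $Q_{k(j)}(x)$, where $k(j)\to\infty$. The operators $U_j+(1-U_j1)\EE_{k(j)}$ form an approximate identity, which we call the \emph{completion} of $(U_j)$. It satisfies
\[
\sup_jU_jf\le\TT f\le\sup_jU_jf+\HH f.
\]

\begin{lemma}\label{range}
Let $1\le q\le p$ and let $F$ satisfy \eqref{condF}. Then there is an approximate identity for which $F$ is the optimal range of $\TT$ on $L^{p,q}$.
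\end{lemma}

\begin{proof}
Enumerate as $g_1,g_2,\ldots$ the non-negative step functions with rational values in the unit ball of $F$, and extend them periodically. Choose powers of two $\alpha_j\le1$ with $\alpha_j^{1/p}\|g_j\|_\infty\le1$ and $\alpha_{j+1}\le2^{-j-1}\alpha_j$. For $Q\in\DD_j$ let $A_Q$ be the initial part of $Q$ of length $\alpha_j|Q|$. Put
\[
U_jf(x):=g_j(2^jx)h_j(x),\qquad h_j(x):=\alpha_j^{1/p}\av{f}{A_{Q_j(x)}},
\]
and take the completion.

On a union of members of $\DD_j$ of total length $s$, the function $g_j(2^j\cdot)$ has rearrangement $g_j^*(\cdot/s)$. Applying \eqref{condF} to the sets $\{2^l<h_j\le2^{l+1}\}$, $l\in\mathbb Z$, we get $\|U_jf\|_F\le C\|h_j\|_{p,q}$. The same argument, with $1$ in place of $g_j$ and any function in place of $h_j$, gives $L^{p,q}\subset F$. Next, $h_j^*(t)\le\alpha_j^{1/p}f^{**}(\alpha_jt)$, and $h_j^*$ is constant on $(0,2^{-j})$. Hence
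\[
\|h_j\|_{p,q}^q\le C\int_{2^{-j-1}\alpha_j}^{\alpha_j}\big(t^{1/p}f^{**}(t)\big)^q\frac{dt}t.
\]
These intervals of integration do not overlap, so \eqref{condF} yields $\|\TT f\|_F\le C\|f\|_{p,q}$.

Suppose that $\TT\colon L^{p,q}\to G$ is bounded. The function $f=\alpha_j^{-1/p}\sum_{Q}\chi_{A_Q}$ has $\|f\|_{p,q}\le C$, and $U_jf$ is equimeasurable with $g_j$. So $\sup_j\|g_j\|_G<\infty$. Every non-negative non-increasing function in the unit ball of $F$ is an increasing limit of functions $g_j$ almost everywhere. The Fatou property gives $F\subset G$.
\end{proof}

\begin{lemma}\label{domain}
Let $1\le q\le p\le r\le\infty$. Then there is an approximate identity for which $L^{p,q}$ is the optimal domain of $\TT$ for $L^{p,r}$.
\end{lemma}

\begin{proof}
Take $\phi_j$ as in \eqref{phi}, with $\phi_j=\EE_{m_j}\phi_j$ and $m_j\ge1$. Let $k_0=0$ and $k_j=m_1+\dots+m_j$. For $x\in Q=[a,a+|Q|)\in\DD_{k_{j-1}}$ put
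\[
U_jf(x):=\int_0^1f(a+|Q|u)\phi_j(u)\,du,
\]
and take the completion. If $f$ is extended periodically, then $f(2^{k_{j-1}}\cdot)$ is equimeasurable with $f$, and $U_j$ maps it to the constant $\int f\phi_j$. By \eqref{phi}, boundedness of $\TT$ from $E$ into any r.i.\ space therefore implies $E\subset L^{p,q}$.

It remains to bound $\TT$ from $L^{p,q}$ to $L^{p,r}$. For $j\ge1$ let $f_j=\EE_{k_j}f$, $f_0=\EE_0f$, $\bar f_j=\max_{i<j}f_i$ and $g_j=f_j\chi_{\{f_j>2\bar f_j\}}$. The function $\bar f_j$ is constant on each member of $\DD_{k_{j-1}}$, so
\[
U_jf=U_jf_j\le2\HH f+U_jg_j.
\]
At each point, the successive non-zero values of $g_j$ at least double, and they do not exceed $\HH f$. Hence $\sum_jd_{g_j}(\lambda)\le\sum_{l\ge0}d_{\HH f}(2^l\lambda)$.

By \eqref{phi} and scaling, $\|U_j(g\chi_Q)\|_{p,r}\le C\|g\chi_Q\|_{p,q}$ for $Q\in\DD_{k_{j-1}}$. Using \ref{F4} and the superadditivity of $\NNN_q$, we obtain
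\[
\big\|\sup_jU_jg_j\big\|_{p,r}^p\le C\sum_j\sum_{Q\in\DD_{k_{j-1}}}\|g_j\chi_Q\|_{p,q}^p\le C\,\NNN_q\Big(\sum_{l\ge0}d_{\HH f}(2^l\cdot)\Big).
\]
The functional $\NNN_q^{q/p}$ is subadditive and $\NNN_q(d(2^l\cdot))=2^{-lp}\NNN_q(d)$. So the last expression is at most $C\|\HH f\|_{p,q}^p\le C\|f\|_{p,q}^p$.
\end{proof}

\subsection{Obstructions}\label{S6.2}
Here $\TT$ comes from an arbitrary approximate identity and is assumed to be bounded from $L^{p,q}$ to $L^{p,r}$, where $1\le q<r\le\infty$. Constants may depend on its norm.

\begin{lemma}\label{norange}
If $q>p$, then $\TT$ maps $L^{p,q}$ boundedly into an r.i.\ space that does not contain $L^{p,r}$.
\end{lemma}

\begin{proof}
Let $\Phi_t(g):=t^{1/p}g^{**}(t)$. This is a norm with $\Phi_t(g)\le C\|g\|_{p,\infty}$. Splitting $g$ at the level $\eta t^{-1/p}$ shows that
\begin{equation}\label{Phi}
\|g\|_{p,\infty}\le C,\quad\big|\{|g|>\eta t^{-1/p}\}\big|\le2\eta^{p'}t\quad\Longrightarrow\quad\Phi_t(g)\le C\eta.
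\end{equation}
Let $\UU_\delta$ be the set of $f\ge0$ with $\|f\|_{p,q}\le1$ and $|\{f>0\}|\le\delta$. Such functions satisfy $\|f\|_1\le C\delta^{1/p'}$. By \eqref{loc} and \eqref{Phi}, for every dyadic set $Z$ and every $t$,
\begin{equation}\label{off}
\lim_{\delta\to0}\ \sup_{f\in\UU_\delta}\Phi_t\big(\chi_Z\TT(f\chi_{Z^c})\big)=0.
\end{equation}

\smallskip\noindent\textbf{Step 1.} We claim that for each $\eta>0$ there is $C_\eta$ with the following property. For every $t\in(0,1)$ there are a dyadic set $Z$ with $|Z|\le C_\eta t$ and a number $\delta>0$ such that
\begin{equation}\label{align}
\Phi_t(\chi_{Z^c}\TT f)\le C\eta,\qquad f\in\UU_\delta.
\end{equation}

Put $\lambda=\eta t^{-1/p}$. Choose bounded functions $f_1,f_2,\ldots\ge0$ for as long as possible, subject to two conditions. First, $\bar f_i:=\max_{l\le i}f_l$ satisfies $\|\bar f_i\|_{p,q}^q\le2i$. Second, $G_i:=\bigcup_{l\le i}\{\TT f_l>\lambda\}$ satisfies $|G_i\setminus G_{i-1}|>\eta^{p'}t$. Here $\bar f_0=0$ and $G_0=\emptyset$. Then
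\[
i\eta^{p'}t\le|G_i|\le|\{\TT\bar f_i>\lambda\}|\le Ci^{p/q}\eta^{-p}t.
\]
Since $p<q$, the process stops at an index $i$ bounded in terms of $\eta$.

Put $a=q/p$. For $f\in\UU_\delta$, convexity gives
\[
d_{\max\{\bar f_i,f\}}^{\,a}\le d_f^{\,a}+(d_{\bar f_i}+\delta)^a-\delta^a.
\]
Since $\bar f_i$ is bounded, integration shows that $\|\max\{\bar f_i,f\}\|_{p,q}^q\le2i+2$ for all $f\in\UU_\delta$, once $\delta$ is small. As the process has stopped, $|\{\TT f>\lambda\}\setminus G_i|\le\eta^{p'}t$ for bounded $f\in\UU_\delta$. By monotone convergence the same holds for all $f\in\UU_\delta$. Take a dyadic set $Z$ with $|Z\triangle G_i|\le\eta^{p'}t$ and apply \eqref{Phi}. This proves the claim.

\smallskip\noindent\textbf{Step 2.} Let $t_0=\delta_0=1$. For $k\ge1$ choose $t_k\le\min\{t_{k-1}/2,\,2^{-kp}\delta_{k-1}\}$ so small that the set $Z_k$ given by Step~1, with $\eta=2^{-k}$ and $t=t_k$, has $|Z_k|\le2^{-kp'}t_{k-1}$. For $i\le k$ let $Z_{i,k}:=Z_i\setminus\bigcup_{i<l\le k}Z_l$. Choose $\delta_k\le\delta_{k-1}/2$ such that \eqref{align} holds for these data and, by \eqref{off},
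\begin{equation}\label{off2}
\Phi_{t_i}\big(\chi_{Z_{i,k}}\TT(f\chi_{Z_{i,k}^c})\big)\le2^{-k},\qquad f\in\UU_{\delta_k},\quad 1\le i\le k.
\end{equation}

Let $\|f\|_{p,q}\le1$, and let $f_m\in\UU_{\delta_m}$ be the slices of $f$ for the sequence $(\delta_m)$. Fix $k\ge1$. We estimate the contributions to $\Phi_{t_k}(\TT f)$. The sum $\sum_{m\le k-2}f_m$ is bounded by $C\delta_{k-1}^{-1/p}$, so it contributes at most $C2^{-k}$. The slice $f_{k-1}$ contributes at most $C\|f_{k-1}\|_{p,q}$.

The remaining part is $u=\sum_{m\ge k}f_m\in\UU_{\delta_k}$. Outside $Z_k$, the function $\TT u$ contributes at most $C2^{-k}$, by \eqref{align}. The same bound holds on $\bigcup_{l>k}Z_l$, by \eqref{Phi}, because this set has measure at most $2^{-kp'}t_k$. All other points belong to $Z_{k,m}$ for every $m\ge k$, and there
\[
\TT u\le\TT v_k+\sum_{m\ge k}\chi_{Z_{k,m}}\TT(f_m\chi_{Z_{k,m}^c}),\qquad v_k:=\sum_{m\ge k}f_m\chi_{Z_{k,m}}.
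\]
Together with \eqref{off2}, these estimates give
\[
\Phi_{t_k}(\TT f)\le C\big(2^{-k}+\|f_{k-1}\|_{p,q}+\|v_k\|_{p,q}\big).
\]
For fixed $m$ the sets $Z_{k,m}$, $k\le m$, are disjoint. So the $v_k$ are disjointly supported parts of $f$. By \ref{F4}, we conclude that $\sum_k\Phi_{t_k}(\TT f)^q\le C$.

Finally, take a positive sequence $c\in\ell^{q'}\setminus\ell^{r'}$ and let $\|g\|_F:=\sum_kc_k\Phi_{t_k}(g)$. This defines an r.i.\ space $F$, and $\TT\colon L^{p,q}\to F$ is bounded. There is a non-negative $b\in\ell^r$ with $\sum b_kc_k=\infty$. By \ref{F5}, the function $\sum_kb_kt_k^{-1/p}\chi_{(0,t_k)}$ belongs to $L^{p,r}$ but not to $F$.
\end{proof}

\begin{lemma}\label{nodomain}
If $q>p$ or $r<p$, then $\TT$ maps boundedly into $L^{p,r}$ some r.i.\ space that is not contained in $L^{p,q}$.
\end{lemma}

\begin{proof}
Let $\gamma(\delta):=\delta^{-1/p}\sup_{|A|\le\delta}\|\TT\chi_A\|_1$.

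\smallskip\noindent\textbf{Step 1.} We show that $\liminf_{\delta\to0}\gamma(\delta)=0$. Suppose otherwise. Since $\|\TT\chi_A\|_{p,\infty}\le C|A|^{1/p}$, there is $c>0$ such that for every small $\delta$ some set $A$ with $|A|\le\delta$ satisfies $|\{\TT\chi_A>2c\delta^{1/p}\}|\ge3c$.

This property can be localized. Fix $s\in(0,c]$. We claim that for every sufficiently small $\delta$ and every set $G$ with $|G|\le c$ there are sets $A'$ and $B'$ with
\begin{equation}\label{piece}
|A'|\le2s\delta/c,\qquad|B'|=s,\qquad B'\cap G=\emptyset,\qquad\TT\chi_{A'}>c\delta^{1/p}\text{ on }B'.
\end{equation}
Take $k$ with $2^{-k}\le s$. For small $\delta$ we have $|\{w_k\delta>c\delta^{1/p}\}|\le c$. By \eqref{loc}, the set
\[
B:=\{x\notin G:\TT\chi_{A\cap Q_k(x)}(x)>c\delta^{1/p}\}
\]
then has measure at least $c$. Select intervals $Q\in\DD_k$ with $|B\cap Q|>0$, in increasing order of $|A\cap Q|/|B\cap Q|$, until their union $V$ satisfies $|B\cap V|\ge s$. Then $|B\cap V|\le2s$ and $|A\cap V|/|B\cap V|\le|A|/|B|\le\delta/c$. So \eqref{piece} holds with $A'=A\cap V$ and some $B'\subset B\cap V$.

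Fix a large $N$ and then a small $\delta$, and put $\delta_i=2^{-i}\delta$ for $1\le i\le N$.

If $r<p$, apply \eqref{piece} with $\delta_i$, $s_i=c2^{i-N}$ and $G=\emptyset$. The union $A_*$ of the resulting sets $A_i'$ has measure at most $2N2^{-N}\delta$, and $(\TT\chi_{A_*})^*\ge c\delta_i^{1/p}$ on $(0,s_i)$. Hence $N^{1/r}(2^{-N}\delta)^{1/p}\le C(N2^{-N}\delta)^{1/p}$. This is false for large $N$.

If $q>p$, apply \eqref{piece} successively with $\delta_i$, $s=c/N$ and $G=\bigcup_{l<i}B_l'$. By \ref{F5}, the function $f=\sum_i\delta_i^{-1/p}\chi_{A_i'}$ satisfies $\|f\|_{p,q}\le CN^{1/q-1/p}$. But $\TT f>c$ on a set of measure $c$. This is again impossible for large $N$.

\smallskip\noindent\textbf{Step 2.} Let $\tau_0=1$. For $k\ge0$ choose $\delta_k<\tau_k$ with $\gamma(\delta_k)\le2^{-k}\tau_k^{1/p'}$, and put $\tau_{k+1}=2^{-(k+1)p}\delta_k$. Take a non-negative $b\in\ell^r\setminus\ell^q$ and let $f_0=\sum_kb_k\delta_k^{-1/p}\chi_{(0,\delta_k)}$. Let $E$ be the Marcinkiewicz space with norm $\sup_tg^{**}(t)/f_0^{**}(t)$. By \ref{F5}, $f_0\in E\setminus L^{p,q}$.

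Let $g,h\ge0$ satisfy $\|g\|_E\le1$ and $\|h\|_{p',r'}\le1$. Let $L$ be an operator of the form $Lf(x)=T_{n(x)}f(x)$, where $n(\cdot)$ is measurable and takes finitely many values, and let $L^{\rm t}$ be its transpose. By \ref{F1},
\[
\int hLg=\int gL^{\rm t}h\le\int f_0\,(L^{\rm t}h)^*\le\sum_kb_k\sup_{|A|=\delta_k}\delta_k^{-1/p}\int h\,\TT\chi_A.
\]
Let $h_m$ be the slices of $h$ for the sequence $(\tau_m)$. We have $\sum_{m<k}h_m\le C\tau_k^{-1/p'}$ and $\int\sum_{m>k}h_m\le C\tau_{k+1}^{1/p}$. Since $\TT\chi_A\le1$, the $k$-th supremum is at most
\[
C\big(\tau_k^{-1/p'}\gamma(\delta_k)+\|h_k\|_{p',r'}+(\tau_{k+1}/\delta_k)^{1/p}\big)\le C\big(\|h_k\|_{p',r'}+2^{-k}\big).
\]
As $r'<\infty$, H\"older's inequality and \ref{F6} give $\int hLg\le C\|b\|_{\ell^r}$. Taking the supremum over $L$ and $h$ shows that $\TT\colon E\to L^{p,r}$ is bounded.
\end{proof}

\section{Proofs of Theorem~\ref{T1} and Theorem~\ref{T2}}\label{S7}

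In the proof of Theorem~\ref{T1} we write $\cc(S)$ for $\cc(E,F,S)$. None of the constructions depends on $E$ or $F$. We begin with the converse part.

\begin{proof}[Proof of Theorem~\ref{T1}{\rm(b)}]
For $n\ge0$ let
\[
r_n(x):=\sup\{s\ge0:\mu(B(x,s))\le2^{-n}\}.
\]
This is a Borel function, and $r_n(x)\to0$ for every $x$. If $r_n(x)=0$, then $x$ is an atom. Conversely, at an atom $r_n(x)=0$ for all large $n$. When $r_n(x)>0$, let $B_n(x)$ be the open ball $B(x,r_n(x))$ if its measure exceeds $2^{-n-1}$, and the corresponding closed ball otherwise. In both cases $\mu(B_n(x))>2^{-n-1}$ and $\av{f}{B_n(x)}\le\MM_\XX f(x)$. If $2^{-n-1}<\mu(B(x,s))\le2^{-n}$, then $B_n(x)$ is the open ball and contains $B(x,s)$, so
\begin{equation}\label{balls}
\av{f}{B(x,s)}\le2\av{f}{B_n(x)}.
\end{equation}

We now move to $[0,1)$. Take a countable base of $X$ consisting of balls with $\mu$-null boundaries, and let $\Pi_k$ be the partition generated by the first $k$ of them. To the cells of positive measure assign subintervals of $[0,1)$ of the same length, respecting inclusions and disjointness. Let $\Sigma$ be the $\sigma$-algebra generated by these intervals. The assignment extends to an isomorphism of the measure algebras of $\mu$ and $\Sigma$, and also of their squares. So functions and kernels on $X$ can be regarded as $\Sigma$-measurable functions and kernels on $[0,1)$. Atoms of $\mu$ correspond to intervals. For almost every other point, the assigned intervals containing it shrink to that point.

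Let $K_n(x,\cdot)$ be the normalized indicator of $B_n(x)$ if $r_n(x)>0$, and of $Q_n(x)$ otherwise. Then \ref{A1} holds. Almost every $x\in X$ is an interior point of its cell in each $\Pi_k$, and $r_n(x)\to0$. This gives \ref{A2} outside the atoms. On an atom, \ref{A2} holds because $Q_n(x)$ is used for all large $n$.

By \eqref{balls}, $\cc(\MM_\XX)\le2\cc(\TT)$. If there are no atoms, then $\Sigma$ contains all measurable sets modulo null sets, and $\TT\le\MM_\XX$. In general $\TT g\le\MM_\XX(\EE[g\,|\,\Sigma])+\HH g$, so $\cc(\TT)\le\cc(\MM_\XX)+C\cc(\PP)$. Lemma~\ref{Hardy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}{\rm(a)}]
We split the kernels into blocks and place their parts in $[0,6)$. Four unit intervals carry the parts near the diagonal. Odd and even blocks are kept apart, so that the sparse sets for block $j$ can be constructed before the scale of block $j+2$ is fixed. The last two unit intervals deal with the points at which the convergence in \ref{A2} is slow.

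\smallskip\noindent\textbf{Step 1. The local parts.}
We define integers $0=k_1=k_2<k_3<\cdots$ and $1=n_1<n_2<\cdots$, starting with $n_2=2$. Put
\[
N_j:=\{n_j,\dots,n_{j+1}-1\},\qquad Y_j:=\Big\{x:\sup_{n\ge n_j}\omega_{n,k_j}(x)>1\Big\}.
\]
Thus $Y_1=Y_2=\emptyset$. Suppose that $k_i$ and $n_i$ are known for $i\le j+1$. For $n\in N_j$, let $K_n^-$ and $K_n^+$ be the restrictions of $K_n$ to the pairs with $y\in Q_{k_j}(x)$ and, respectively, $y<x$ and $y>x$. Denote the corresponding operators by $T_n^\mp$.

If $j$ is odd, leave $K_n^-$ on $[0,1)$ and move $K_n^+$ to $[1,2)$ by the reflection $x\mapsto2-x$. If $j$ is even, move them to $[2,3)$ and $[3,4)$ by $x\mapsto2+x$ and $x\mapsto4-x$. All the resulting kernels vanish for $y>x$. Apply Lemma~\ref{block} on each $Q\in\DD_{k_j}$ in the two relevant unit intervals, with parameters $\theta$ adding up to at most $2^{-j-1}$. Choose $k_{j+2}>k_{j+1}$ large enough to serve as $k$ in all these applications. Then use \ref{A2} to choose $n_{j+2}>n_{j+1}$ with
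\begin{equation}\label{Y}
|Y_{j+2}|\le2^{-j-2}/\Lambda_j,\qquad\Lambda_j:=\sum_{n<n_{j+1}}\sup K_n\ge1.
\end{equation}

\smallskip\noindent\textbf{Step 2. The exceptional parts.}
Let $Z_j:=\bigcup_{i\ge j+2}Y_i$ and $Y_j':=Y_j\setminus Z_j$. Each point belongs to at most two of the sets $Y_j'$. By \eqref{Y}, $|Z_j|\le2^{-j-1}/\Lambda_j$ and $|Y_j'|\le2^{-j}$.

Identify $Y_j'$, preserving measure, with a subinterval of $V_j:=[6-2^{1-j},6-2^{-j})$. Identify $[0,1)$ with $[4,5)$ by translation. For $n\in N_j$, the restriction of $K_n$ to $Y_j'\times[0,1)$ then becomes a kernel supported in $V_j\times[4,5)$. Apply Lemma~\ref{block} to these kernels with $Q=[4,6-2^{-j})$ and $\theta=2^{-j-1}$. We keep only the resulting intervals $J$ that partition $V_j$, together with their chains.

\smallskip\noindent\textbf{Step 3. The tree.}
Let $\Omega_0=[0,5)$. Obtain $\Omega_1,\Omega_2,\ldots$ by appending the intervals $J$ of Step~2 one at a time, from left to right. If $\Omega_i^+=J$, put $\SSS_{\Omega_i}=\SSS(J)$. Divide $\Omega_0$ by cutting off unit intervals from the right. Divide $[4,5)$ and the intervals $J$ of Step~2 by repeated bisection.

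Each $Q\in\DD_{k_j}$ used at stage $j$ of Step~1 consists of consecutive intervals $J_1,\dots,J_s\in\DD_{k_{j+2}}$. For $2\le i\le s$, divide $I=J_1\cup\dots\cup J_i$ so that $I^+=J_i$, and put $\SSS_I=\SSS(J_i)$. The intervals $J_i$ are in turn divided at stage $j+2$. All other chains are empty.

This defines a tree. Let $\XX$ be the space given by Proposition~\ref{P}. Let $\LL$ be the supremum of all the operators placed in $[0,6)$, and let $\WW$ be the supremum of the absolute values of all the small operators. The parameters of the latter add up to at most $1$. By \eqref{blockineq} and Proposition~\ref{P},
\[
\LL f\le5\MM_\XX f+2\WW f,\qquad\MM_\XX f\le2\LL f+6\HH f+3\WW f.
\]
By Lemma~\ref{small} and \ref{F3}, the quantities $\cc(\MM_\XX)+\cc(\PP)$ and $\cc(\LL)+\cc(\PP)$ are therefore comparable.

\smallskip\noindent\textbf{Step 4. Comparison with $\TT$.}
Let $\TT_1,\dots,\TT_4$ be the operators $\sup_j\max_{n\in N_j}T_n^\mp$ on $[0,1)$, with the sign and the parity of $j$ fixed, listed in the order of the unit intervals in Step~1. Let
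\[
\TT_5g:=\sup_j\chi_{Y_j'}\max_{n\in N_j}T_ng,\qquad\TT_6g:=\sup_j\chi_{Z_j}\max_{n\in N_j}T_ng.
\]
All six operators are dominated by $\TT$.

Given $f$ on $[0,6)$, let $f_1,\dots,f_5$ be the functions on $[0,1)$ that correspond to its restrictions to the first five unit intervals. For $i\le4$, the restriction of $\LL f$ to the $i$-th interval is a copy of $\TT_if_i$. On $[4,5)$ the function $\LL f$ vanishes. The distribution function of its restriction to $[5,6)$ lies between $d_{\TT_5f_5}$ and $2d_{\TT_5f_5}$, since the sets $Y_j'$ overlap at most twice. By \ref{F2}, $\cc(\LL)\le C\cc(\TT)$. Taking $f_1=\dots=f_5$ and $f=0$ on $[5,6)$, we also get $\cc(\TT_i)\le C\cc(\LL)$ for $i\le5$.

If $n\in N_j$ and $x\notin Y_j$, then $K_n(x,\cdot)\le1$ almost everywhere outside $Q_{k_j}(x)$. Hence
\[
\TT g\le\sum_{i=1}^6\TT_ig+\|g\|_1.
\]
The operator $\TT_6$ is a contraction on $L^\infty$. It is also a contraction on $L^1$, since $\sum_j|Z_j|\Lambda_j\le1$. By \ref{F1}, $\|\TT_6g\|_F\le\|\PP g\|_F$, and clearly $\|g\|_1\le\PP g$. So $\cc(\TT)\le C(\cc(\LL)+\cc(\PP))$.

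We have shown that $\cc(\MM_\XX)+\cc(\PP)$ and $\cc(\TT)+\cc(\PP)$ are comparable, with absolute constants. Lemma~\ref{Hardy} gives $\cc(\PP)\le2\cc(\TT)$. Since $\XX$ is non-atomic, the same lemma combined with part (b) gives $\cc(\PP)\le C\cc(\MM_\XX)$. This proves \eqref{equiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If $q\le p$, then $F=L^{p,r}$ satisfies \eqref{condF}, by \ref{F4} and scaling. The example in (a) follows from Lemma~\ref{range} and Theorem~\ref{T1}(a). If $q\le p\le r$, interlace the approximate identities of Lemma~\ref{range} and Lemma~\ref{domain}. The maximal operator of the new sequence is the maximum of the two old ones. It is bounded from $L^{p,q}$ to $L^{p,r}$ and has both optimality properties. Theorem~\ref{T1}(a) then gives a single space for (a) and (b).

Conversely, let $\XX$ be any space, possibly with atoms, such that $\MM_\XX\colon L^{p,q}\to L^{p,r}$ is bounded. Let $\TT$ be given by Theorem~\ref{T1}(b). Since $\PP\colon L^{p,q}\to L^{p,r}$ is bounded, so is $\TT$. Moreover, every r.i.\ estimate for $\TT$ also holds for $\MM_\XX$. By Lemma~\ref{norange}, the range $L^{p,r}$ is not optimal if $q>p$. By Lemma~\ref{nodomain}, the domain $L^{p,q}$ is not optimal if $q>p$ or $r<p$.
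\end{proof}

We end by pointing out what is not covered. Lemma~\ref{small} uses the normability of the target. So Theorem~\ref{T1} says nothing about the targets $L^{1,r}$ with $r>1$, which appear in the case $p_0=1$ of \cite[Theorem 1]{Ko3}, and we do not know whether it extends to all quasi-Banach r.i.\ spaces. We have also treated only the centered operator.

\end{document}
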